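# A Short Proof of Robust Inference for Risks of Large Portfolios

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof that the robust high-confidence level upper bound (Robust H-CLUB) of Fan, Han, Liu and Vickers is asymptotically valid. One mean-square expansion covers the sample and its block bootstrap resample together. One lemma on block sums then yields both asymptotic normality and bootstrap consistency. No concentration inequality, and no limit theorem for dependent data or for the bootstrap, is used. The argument also removes every growth condition on the number of assets.

## 1 Introduction

Consider stationary returns $\boldsymbol R_1,\dots,\boldsymbol R_T\in\mathbb R^d$ with covariance matrix $\mathbf\Sigma$, and a portfolio $\mathbf w\in\mathbb R^d$. The goal is a confidence interval for the squared risk $\mathbf w^\top\mathbf\Sigma\mathbf w$ when $d$ is large and the returns have heavy tails. Fan et al. (2016), henceforth FHLV, estimate correlations by Kendall's tau, volatilities by median absolute deviations, and sampling error by the circular block bootstrap. Their main result is that the risk estimator is asymptotically normal and that its bootstrap variance is consistent. They establish this for known volatilities (their Theorems 3.1 and 3.2) and extend it to estimated volatilities (their Theorems 3.3–3.6). We follow the numbering of their arXiv version of January 2015.

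Their proof has nine supporting lemmas. It controls the largest entry of the estimation error through the concentration inequalities of Kontorovich and Ramanan (2008) and Doukhan and Neumann (2007), together with a separate bias calculation. It needs a mixing property of the resampled series. It also imports the central limit theorem of Yoshihara (1976) and the bootstrap theorem of Shao and Yu (1993).

This paper dispenses with all of these tools, by means of three observations.

1. Since $\|\mathbf w\|_1$ is bounded, it suffices to bound each entry of the remainder in mean square. Both nonlinear terms, one from the $U$-statistic and one from the sine transform, are bounded-kernel quadratic forms in the centered empirical measure. A single estimate handles both.
2. A resample is the original sample with binomial multiplicities of mean at most one, drawn independently of the data. The same estimate therefore applies to it, whatever the block length.
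3. Given the past, a block sum of the linear term has bounded mean and nearly constant variance. This gives both the normal limit and the limit of the bootstrap variance.

For known volatilities the proof consists of three short lemmas and two direct computations. Estimated volatilities require one more lemma, based on Chebyshev's inequality.

### 1.1 Other Related Work

We know of no proof of these theorems other than that of FHLV. The closest work is Dehling and Wendler (2010), who treat the circular block bootstrap for a $U$-statistic with a fixed kernel and a fixed process. They transfer Yoshihara's bound on the degenerate part to the resample and rely on Shao and Yu (1993) for the linear part. For independent data, Barber and Kolar (2018) study bilinear forms in the sine-transformed Kendall matrix. Gonçalves and White (2002) and Calhoun (2018) prove block bootstrap results for means under much more general dependence.

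Our individual devices are classical. The decomposition of a $U$-statistic is due to Hoeffding (1948), and the four-index estimate in Lemma 5.1 is Yoshihara's. The description of a block resample by multiplicities appears in Bücher and Kojadinovic (2016), who follow Bühlmann (1993). The martingale in Lemma 5.3 goes back to Gordin (1969), and the use of conditional moments of blocks to Serfling (1968). Our contribution is the reduction of the whole theory to these few estimates, all of which we prove.

### 1.2 Notation

We write $\|\mathbf v\|_1=\sum_j|v_j|$, $\|\mathbf A\|_{\max}=\max_{j,k}|A_{jk}|$ and $\|Z\|_{L^2}=(\mathbb EZ^2)^{1/2}$. For a bounded measurable kernel $K$ and finite signed measures $\mu,\nu$, let $K(\mu,\nu)=\iint K\,d\mu\,d\nu$. A point in place of a measure stands for its Dirac mass. The dimension, the portfolio and the law of the process may all vary with $T$. The letter $C$, and the constants implicit in $O(\cdot)$, depend only on the constants and mixing rates in the assumptions.

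### 1.3 Paper Organization

Section 2 recalls the estimators and Section 3 states the theorems. Section 4 gives a brief discussion. The proofs are in Section 5.

## 2 Robust H-CLUB

Write $\mathbf\Sigma=\mathbf D\mathbf\Sigma^0\mathbf D$, where $\mathbf\Sigma^0$ is the correlation matrix and $\mathbf D$ is the diagonal matrix of standard deviations. The model is the following.

- **(A0).** The process $\{\boldsymbol R_t\}_{t\in\mathbb Z}$ is strictly stationary. Its marginal law $F$ is continuous and elliptical, with covariance matrix $\mathbf\Sigma$.

Let $h_{jk}(\boldsymbol x,\boldsymbol y)=\operatorname{sign}(x_j-y_j)\operatorname{sign}(x_k-y_k)$, with $\operatorname{sign}(0)=0$, and let $\tau_{jk}=h_{jk}(F,F)$. Under (A0), $\Sigma^0_{jk}=\sin(\pi\tau_{jk}/2)$ (Lindskog et al., 2003). From a list of points $\boldsymbol x_1,\dots,\boldsymbol x_n$ one computes

$$\widehat\tau_{jk}=\frac1{n(n-1)}\sum_{s,t=1}^nh_{jk}(\boldsymbol x_s,\boldsymbol x_t),\qquad\widehat{\mathbf\Sigma}^0=\big[\sin(\pi\widehat\tau_{jk}/2)\big].\tag{2.1}$$

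The terms with $s=t$ vanish, so $\widehat\tau_{jk}$ is the usual Kendall statistic.

### 2.1 Known Marginal Volatilities

When $\mathbf D$ is known, apply (2.1) to the returns and put $\widehat{\mathbf\Sigma}=\mathbf D\widehat{\mathbf\Sigma}^0\mathbf D$. The circular block bootstrap (Politis and Romano, 1992) places the indices $1,\dots,T$ on a circle. It draws $b=\lfloor T/l\rfloor$ independent, uniformly located blocks of length $l\le T$. Let $\widehat{\mathbf\Sigma}^*$ be the estimator computed from the $bl$ resampled points. With $\mathbb E^*$ and $\operatorname{Var}^*$ denoting moments given the data, define

$$\widehat\sigma^2=T\operatorname{Var}^*(\mathbf w^\top\widehat{\mathbf\Sigma}^*\mathbf w).$$

For $\gamma\in(0,1)$ and $\Phi$ the standard normal distribution function, the confidence interval is

$$\mathbf w^\top\widehat{\mathbf\Sigma}\mathbf w\pm\Phi^{-1}(1-\gamma/2)\,\widehat\sigma/\sqrt T.\tag{2.2}$$

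### 2.2 Unknown Marginal Volatilities

Now the correlations are estimated from the last $M$ returns, and the volatilities from a sample $\boldsymbol X_1,\dots,\boldsymbol X_N$, where

$$M\to\infty,\qquad M/N\to0.$$

This covers both remaining settings of FHLV. With additional data, $\boldsymbol X_t$ is a historical series of length $N=T_h$, and $M=T=O(T_h^{1-\delta})$. With data splitting, $\boldsymbol X_t=\boldsymbol R_t$, $N=T$ and $M\asymp T^{1-\delta}$. In both cases $\delta\in(0,1)$ is fixed.

For each $j$, the variables $X_{1j},\dots,X_{Nj}$ are identically distributed with variance $\Sigma_{jj}$. Let $m_j$ be their median, and let $s_j$ be the median of $|X_{1j}-m_j|$. The method rests on the identity

$$D_{jj}=c\,s_j\quad\text{with }c\text{ the same for all }j.\tag{2.3}$$

It holds when $\boldsymbol X_t$ has the marginals of $\boldsymbol R_t$, because the standardized coordinates of an elliptical vector have a common law.

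Sample medians are order statistics of rank $\lceil N/2\rceil$. Let $\widehat s_j$ be the sample median absolute deviation of coordinate $j$, and let $\widehat v$ be the sample variance of coordinate 1. Set

$$\widehat c=\widehat v^{1/2}/\widehat s_1,\qquad\widehat{\mathbf D}=\widehat c\,\operatorname{diag}(\widehat s_1,\dots,\widehat s_d),\qquad\widehat{\mathbf\Sigma}_{\rm est}=\widehat{\mathbf D}\widehat{\mathbf\Sigma}^0\widehat{\mathbf D},$$

with $\widehat c=0$ if $\widehat s_1=0$. The bootstrap resamples the $M$ returns and holds $\widehat{\mathbf D}$ fixed. This gives $\widehat\sigma^2_{\rm est}=M\operatorname{Var}^*(\mathbf w^\top\widehat{\mathbf\Sigma}^*_{\rm est}\mathbf w)$ and the interval

$$\mathbf w^\top\widehat{\mathbf\Sigma}_{\rm est}\mathbf w\pm\Phi^{-1}(1-\gamma/2)\,\widehat\sigma_{\rm est}/\sqrt M.\tag{2.4}$$

**Remark 2.1.** FHLV use (2.3) for historical data without listing it as a hypothesis. Equality of variances is not enough. If the first two historical coordinates are Gaussian and Laplace with unit variance, then $\widehat D_{22}\to s_2/s_1\ne1$. We also read their (2.10) as using all $T_h$ historical observations, as their Section 7.7 indicates.

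## 3 Asymptotic Theory

Let $\mathcal F_t$ and $\mathcal G_t$ be generated by the observations up to time $t$ and from time $t$ onward, respectively. A *mixing rate* is a nonincreasing sequence $\phi$, not depending on $T$, such that $\phi(0)=1$ and

$$|\mathbb P(A\mid B)-\mathbb P(A)|\le\phi(k)\quad\text{for all }t,\ k\ge0,\ A\in\mathcal G_{t+k},\ B\in\mathcal F_t\text{ with }\mathbb P(B)>0.$$

With $\boldsymbol a=\mathbf D\mathbf w$, define

$$g=\frac\pi2\sum_{j,k}a_ja_k\cos(\pi\tau_{jk}/2)\,h_{jk},\qquad Y_t=2\{g(\boldsymbol R_t,F)-g(F,F)\},$$

$$\sigma^2=\mathbb EY_0^2+2\sum_{k\ge1}\mathbb EY_0Y_k.$$

The diagonal terms of $g$ vanish because $\tau_{jj}=1$. Thus $\sigma^2$ is the variance in (3.4) of FHLV, with the centering that is omitted there and shown in their (7.1).

### 3.1 Theory for Known Volatilities

We make the following assumptions.

- **(A1).** $\|\mathbf w\|_1$ and $\|\mathbf\Sigma\|_{\max}$ are bounded by absolute constants.
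- **(A2).** $\sigma$ is at least a positive absolute constant.
- **(B1).** The returns have a mixing rate $\phi$ with $\sum_k\phi(k)<\infty$.

Errors will be measured by

$$\lambda_m=\sum_{k\ge0}\min\Big\{\frac{k+1}m,1\Big\}\phi(k).$$

We have $\lambda_m\ge1/m$, and $\lambda_m\to0$ by dominated convergence.

**Theorem 3.1** (CLT, known volatilities). Under (A0)–(A2) and (B1), for any sequence of dimensions $d$,

$$\sqrt T\,\mathbf w^\top(\widehat{\mathbf\Sigma}-\mathbf\Sigma)\mathbf w/\sigma\xrightarrow{\mathsf d}N(0,1)\quad\text{as }T\to\infty.$$

**Theorem 3.2** (bootstrap, known volatilities). Under the same assumptions, for $T\ge4$ and $1\le l\le T$,

$$\|\widehat\sigma-\sigma\|_{L^2}\le C\big(\sqrt{l/T}+\lambda_l+\sqrt{\lambda_T}\big).$$

Hence, if $l\to\infty$ and $l/T\to0$, then $\widehat\sigma^2=\sigma^2\{1+o_P(1)\}$, and the interval (2.2) contains $\mathbf w^\top\mathbf\Sigma\mathbf w$ with probability tending to $1-\gamma$.

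**Remark 3.1.** These results contain Theorems 3.1 and 3.2 of FHLV, who assume $\phi(k)\le k^{-1-\epsilon}$, $\log d=o(\sqrt T)$ and $l\asymp T^{1-\epsilon_0}$ with $0<\epsilon_0<1$. Their bootstrap proof also invokes $\epsilon>\epsilon_0/(1-\epsilon_0)$, which is absent from their statement and is not needed here.

### 3.2 Theory with Unknown Marginal Volatilities

The sample $\{\boldsymbol X_t\}$ of Section 2.2 is subject to three further conditions.

- **(B2).** It has a mixing rate $\phi_X$ with $\sum_k\phi_X(k)^{1/2}<\infty$.
- **(B3).** $\max_j\mathbb EX_{1j}^4$ is bounded by an absolute constant.
- **(B4).** For some absolute constants $\kappa,\eta>0$ and every $j$, each of $X_{1j}$ and $|X_{1j}-m_j|$ has a density that is at least $\eta$ within distance $\kappa$ of its median.

**Theorem 3.3** (CLT, unknown volatilities). In the setting of Section 2.2, under (A0)–(A2) and (B1)–(B4), for any sequence of dimensions $d$,

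$$\sqrt M\,\mathbf w^\top(\widehat{\mathbf\Sigma}_{\rm est}-\mathbf\Sigma)\mathbf w/\sigma\xrightarrow{\mathsf d}N(0,1).$$

**Theorem 3.4** (bootstrap, unknown volatilities). If in addition $l\to\infty$ and $l/M\to0$, then $\widehat\sigma_{\rm est}^2=\sigma^2\{1+o_P(1)\}$, and the interval (2.4) contains $\mathbf w^\top\mathbf\Sigma\mathbf w$ with probability tending to $1-\gamma$.

The portfolio itself may be estimated.

**Corollary 3.1.** Theorems 3.3 and 3.4 remain true, with the same $\sigma$, if $\mathbf w$ is replaced by a data-dependent vector $\widehat{\mathbf w}$, held fixed during resampling, such that

$$\mathbb E(\widehat w_j-w_j)^2\le Cw_j^2/N\quad\text{for all }j.\tag{3.1}$$

**Remark 3.2.** These results contain Theorems 3.3–3.6 and Corollary 3.1 of FHLV. Their (A6) implies (B1) and (B2), their (A8) implies (B3), and their (A9) is (B4). Integrating their tail bound (3.5) gives (3.1). Their dimension conditions (A5) and (A7) are unnecessary.

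## 4 Conclusion and Discussion

The validity of the Robust H-CLUB follows from second and fourth moments of bounded variables. The factors $\log d$ in the original theory come from maximizing over entries. They disappear once the entries are summed against the portfolio weights instead.

The proof also gives a rate. If $\sum_kk\phi(k)<\infty$, then $\lambda_m=O(1/m)$, and Theorem 3.2 with $l\asymp T^{1/3}$ yields $\|\widehat\sigma-\sigma\|_{L^2}=O(T^{-1/3})$ in every dimension. We have not treated the case $M\asymp N$, where the error in $\widehat{\mathbf D}$ can contribute to the limiting variance. That case also lies outside the theorems of FHLV.

## 5 Proofs

Assumptions (A0)–(A2) and (B1) hold throughout, and $T\ge4$. By (A1), $\|\boldsymbol a\|_1\le C$, so the centered stationary sequence $Y_t$ satisfies $|Y_t|\le C$. Write $\mathbb E_t=\mathbb E(\,\cdot\mid\mathcal F_t)$.

### 5.1 Supporting Lemmas

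Let $U$ and $V$ be random vectors, measurable with respect to $\mathcal F_t$ and $\mathcal G_{t+k}$ respectively, and let $P_V$ be the law of $V$. The definition of $\phi$ gives $|\mathbb P(V\in A\mid\mathcal F_t)-P_V(A)|\le\phi(k)$ almost surely. This holds simultaneously over a countable generating algebra, and hence, for a regular conditional law, over all Borel sets $A$. Therefore, for bounded measurable $f$,

$$\Big|\mathbb E_tf(U,V)-\int f(U,v)\,P_V(dv)\Big|\le2\phi(k)\sup|f|\quad\text{a.s.}\tag{5.1}$$

We will twice use the count

$$\sum_{p,q=0}^{m-1}\min\{\phi(p),\phi(q)\}=\sum_{k=0}^{m-1}(2k+1)\phi(k)\le2m\lambda_m.\tag{5.2}$$

Call nonnegative integer-valued random variables $W_1,\dots,W_T$ *admissible* if they are independent of the returns, their sum is a nonrandom $n\in[T/2,T]$, and $\mathbb EW_t^4\le15$ for all $t$. There are two examples.

- The sample itself has $W_t=1$ and $n=T$.
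- For the bootstrap, let $W_t$ count the drawn blocks that contain $t$. Then $n=bl\ge T/2$, and $W_t$ is binomial with parameters $b$ and $l/T$. Its mean is at most one, so all its factorial moments are at most one. Hence $\mathbb EW_t^4\le1+6+7+1=15$.

For admissible weights put $\mu=n^{-1}\sum_tW_t(\delta_{\boldsymbol R_t}-F)$. Expectations below are over both the returns and the weights.

**Lemma 5.1.** For admissible weights and any measurable kernel with $|K|\le1$,

$$\mathbb EK(\mu,\mu)^2\le C\lambda_T/T.$$

*Proof.* Let $\bar K(\boldsymbol x,\boldsymbol y)=K(\delta_{\boldsymbol x}-F,\delta_{\boldsymbol y}-F)$, so that $K(\mu,\mu)=n^{-2}\sum_{s,t}W_sW_t\bar K(\boldsymbol R_s,\boldsymbol R_t)$. By independence and Hölder's inequality,

$$\mathbb EK(\mu,\mu)^2\le\frac{15}{n^4}\sum_{t_1,\dots,t_4=1}^T\big|\mathbb E\,\bar K(\boldsymbol R_{t_1},\boldsymbol R_{t_2})\bar K(\boldsymbol R_{t_3},\boldsymbol R_{t_4})\big|.$$

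As a function of four arguments, the product is bounded by 16 and integrates to zero against $F$ in any one of them. Sort the indices as $u_1\le u_2\le u_3\le u_4$, and put $p=u_2-u_1$ and $q=u_4-u_3$.

Take expectations in (5.1), first with the earliest argument separated from the other three, and then with the latest. Both decoupled integrals vanish, so the summand is at most $32\min\{\phi(p),\phi(q)\}$. Each pair $(p,q)$ arises from at most $24T^2$ quadruples. By (5.2) the sum is at most $CT^3\lambda_T$, and $n\ge T/2$. $\square$

**Lemma 5.2.** For admissible weights, let $\widehat{\mathbf\Sigma}^W$ be the estimator of Section 2.1 computed from the list in which $\boldsymbol R_t$ occurs $W_t$ times. Then

$$\mathbf w^\top(\widehat{\mathbf\Sigma}^W-\mathbf\Sigma)\mathbf w=\frac1n\sum_{t=1}^TW_tY_t+r,\qquad\mathbb Er^2\le C\lambda_T/T.$$

*Proof.* Fix $j,k$ and drop them from the notation. The empirical law of the list is $F+\mu$. Thus (2.1) gives

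$$\widehat\tau=\frac n{n-1}h(F+\mu,F+\mu)=\tau+2h(\mu,F)+h(\mu,\mu)+O(1/T).$$

The sine has bounded first and second derivatives, so

$$\Big|\sin\frac{\pi\widehat\tau}2-\sin\frac{\pi\tau}2-\pi\cos\Big(\frac{\pi\tau}2\Big)h(\mu,F)\Big|\le C\Big\{h(\mu,F)^2+|h(\mu,\mu)|+\frac1T\Big\}.$$

Now $h(\mu,F)^2=K(\mu,\mu)$ for the kernel $K(\boldsymbol x,\boldsymbol y)=h(\boldsymbol x,F)h(\boldsymbol y,F)$, which is bounded by one. By Lemma 5.1 and $\lambda_T\ge1/T$, the right side has $L^2$ norm at most $C\sqrt{\lambda_T/T}$.

Multiply the expansion by $a_ja_k$ and sum over $j,k$. The linear terms add up to $2g(\mu,F)=n^{-1}\sum_tW_tY_t$. Minkowski's inequality gives $\|r\|_{L^2}\le C\|\boldsymbol a\|_1^2\sqrt{\lambda_T/T}$. $\square$

**Lemma 5.3.** We have $\sigma^2\le C$, and every block sum $S=Y_{t+1}+\dots+Y_{t+m}$ satisfies

$$\text{(i) }|\mathbb E_tS|\le C\ \text{ a.s.},\qquad\text{(ii) }|\mathbb E_tS^2-m\sigma^2|\le Cm\lambda_m\ \text{ a.s.},\qquad\text{(iii) }\mathbb ES^4\le Cm^2.$$

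*Proof.* Take $t=0$. By (5.1), $|\mathbb E_uY_v|\le C\phi(v-u)$ for $u\le v$. Summing gives (i) and $\sigma^2\le C$.

For (ii), let $1\le u\le v\le m$. The quantity $|\mathbb E_0Y_uY_v-\mathbb EY_uY_v|$ is at most $C\phi(u)\le C\phi(u-1)$ by (5.1). It is also at most $C\phi(v-u)$, as one sees by conditioning both terms on $\mathcal F_u$. So (5.2) gives $|\mathbb E_0S^2-\mathbb ES^2|\le Cm\lambda_m$. Moreover,

$$|\mathbb ES^2-m\sigma^2|=2\Big|\sum_{k\ge1}\min(k,m)\,\mathbb EY_0Y_k\Big|\le Cm\lambda_m.$$

For (iii), consider the martingale $Z_u=\mathbb E_uS$, $0\le u\le m$, which ends at $S$. By (i), $Z_u$ is within $C$ of $Y_1+\dots+Y_u$. Hence $Z_0$ and all increments are bounded by $C$, and $\mathbb EZ_u^2\le C(u+1)$. Expand $Z_u^4$ around $Z_{u-1}$. The term linear in the increment has mean zero, so

$$\mathbb EZ_u^4-\mathbb EZ_{u-1}^4\le C(1+\mathbb EZ_{u-1}^2)\le Cu.$$

Summing over $u$ proves (iii). $\square$

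The last lemma is needed only for unknown volatilities. It uses the covariance inequality of Ibragimov (1962): under a mixing rate $\phi_X$, square-integrable variables $U$ and $V$, measurable with respect to $\mathcal F_t$ and $\mathcal G_{t+k}$, satisfy $|\operatorname{Cov}(U,V)|\le2\phi_X(k)^{1/2}\|U\|_{L^2}\|V\|_{L^2}$. Under (B2) it follows that

$$\operatorname{Var}\Big\{\frac1N\sum_{t=1}^Nf(X_{tj})\Big\}\le\frac CN\,\mathbb Ef(X_{1j})^2.\tag{5.3}$$

**Lemma 5.4.** In the setting of Section 2.2, under (B2)–(B4) and (3.1),

$$\|\widehat{\mathbf D}\widehat{\mathbf w}-\boldsymbol a\|_1+\|\mathbf D\widehat{\mathbf w}-\boldsymbol a\|_1=O_P(N^{-1/2}).$$

*Proof.* Let $Z_t$ be either $X_{tj}$ or $|X_{tj}-m_j|$, with median $q$ and sample median $\widehat q$. At least half the mass of a distribution has absolute value no smaller than that of its median. Thus $q^2\le2\mathbb EZ_1^2$ and $\widehat q^{\,2}\le2N^{-1}\sum_tZ_t^2$. By (B3), $|q|\le C$ and $\|\widehat q-q\|_{L^2}\le C$, first for $X_{tj}$ and then for $|X_{tj}-m_j|$.

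Let $0<u\le\kappa$. If $|\widehat q-q|>u$, then by (B4) the empirical distribution function differs from the true one by at least $\eta u$ at $q-u$ or at $q+u$. Chebyshev's inequality and (5.3) give $\mathbb P(|\widehat q-q|>u)\le C/(Nu^2)$. Consequently,

$$\mathbb E|\widehat q-q|\le\int_0^\kappa\min\Big\{1,\frac C{Nu^2}\Big\}du+\|\widehat q-q\|_{L^2}\,\mathbb P(|\widehat q-q|>\kappa)^{1/2}\le\frac C{\sqrt N}.$$

A sample median moves by no more than the largest displacement of an observation. So $|\widehat s_j-s_j|$ is at most the sum of the errors $|\widehat q-q|$ for the two choices of $Z_t$. Uniformly in $j$, we obtain

$$s_j\le C,\qquad\mathbb E\widehat s_j^{\,2}\le C,\qquad\mathbb E|\widehat s_j-s_j|\le CN^{-1/2}.\tag{5.4}$$

Next, (5.3) with $f(x)=x$ and $f(x)=x^2$ gives $\widehat v-\Sigma_{11}=O_P(N^{-1/2})$. Condition (B4) forces $\Sigma_{11}\ge2\eta\kappa^3/3$. It also forces $s_1\ge\kappa$, because $|X_{11}-m_1|$ has no mass below zero. Hence $c\le C$ and $\widehat c-c=O_P(N^{-1/2})$. By (2.3),

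$$\|\widehat{\mathbf D}\widehat{\mathbf w}-\boldsymbol a\|_1\le\widehat c\sum_j\widehat s_j|\widehat w_j-w_j|+\widehat c\sum_j|w_j|\,|\widehat s_j-s_j|+|\widehat c-c|\sum_j|w_j|s_j.$$

The first two sums have expectation $O(N^{-1/2})$ by (5.4), (3.1), the Cauchy–Schwarz inequality and (A1). The third sum is bounded. Finally, (3.1) and (A1) give $\mathbb E\|\mathbf D\widehat{\mathbf w}-\boldsymbol a\|_1\le CN^{-1/2}$. $\square$

### 5.2 Proof of Theorem 3.1

*Proof.* By Lemma 5.2 with $W_t=1$ and (A2), it suffices to show that $\sum_{t=1}^TY_t/(\sigma\sqrt T)$ is asymptotically standard normal. Let $m=\lfloor T^{3/4}\rfloor$ and $J=\lfloor T/m\rfloor$, and define

$$\xi_j=\frac{Y_{(j-1)m+1}+\dots+Y_{jm}}{\sigma\sqrt T},\qquad1\le j\le J.$$

The normalized sum of the fewer than $m$ leftover terms has second moment $O(m/T)$ by Lemma 5.3(iii), so it can be discarded.

Fix $u\in\mathbb R$ and put $\rho=1-u^2m/(2T)$, which lies in $[0,1]$ for large $T$. Use $|e^{\mathrm ix}-1-\mathrm ix+x^2/2|\le|x|^3/6$ and the three parts of Lemma 5.3. With $C_u$ depending also on $u$, we get

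$$\mathbb E\big|\mathbb E_{(j-1)m}e^{\mathrm iu\xi_j}-\rho\big|\le\varepsilon_T:=C_u\Big\{\frac1{\sqrt T}+\frac{m\lambda_m}T+\Big(\frac mT\Big)^{3/2}\Big\}.$$

Let $\psi_j=\mathbb Ee^{\mathrm iu(\xi_1+\dots+\xi_j)}$, with $\psi_0=1$. Conditioning on $\mathcal F_{(j-1)m}$ gives $|\psi_j-\rho\psi_{j-1}|\le\varepsilon_T$. Therefore

$$|\psi_J-\rho^J|\le J\varepsilon_T\le C_u\big(\sqrt T/m+\lambda_m+\sqrt{m/T}\big)\to0.$$

Since $\rho^J\to e^{-u^2/2}$, Lévy's continuity theorem completes the proof. $\square$

### 5.3 Proof of Theorem 3.2

*Proof.* Apply Lemma 5.2 to the bootstrap weights, and put $\widetilde\sigma^2=T\operatorname{Var}^*(n^{-1}\sum_tW_tY_t)$. Standard deviation is a seminorm, so $|\widehat\sigma-\widetilde\sigma|^2\le T\,\mathbb E^*r^2$. Hence

$$\|\widehat\sigma-\widetilde\sigma\|_{L^2}\le C\sqrt{\lambda_T}.\tag{5.5}$$

For $0\le s<T$, let $S_s=Y_{s+1}+\dots+Y_{s+l}$, with indices reduced modulo $T$ to $\{1,\dots,T\}$. Given the data, $\sum_tW_tY_t$ is a sum of $b=n/l$ independent uniform draws from these block sums. Thus

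$$\frac nT\,\widetilde\sigma^2=\frac1T\sum_{s=0}^{T-1}\frac{S_s^2}l-\frac l{T^2}\Big(\sum_{t=1}^TY_t\Big)^2.\tag{5.6}$$

By Lemma 5.3(iii), the last term has $L^2$ norm $O(l/T)$. Each of the $l-1$ blocks that wrap around is a sum of two ordinary blocks, so it satisfies $\|S_s^2/l-\sigma^2\|_{L^2}\le C$.

For the other blocks, $0\le s\le T-l$, Lemma 5.3(ii) gives

$$S_s^2/l-\sigma^2=V_s+O(\lambda_l),\qquad V_s:=(S_s^2-\mathbb E_sS_s^2)/l.$$

Here $V_s$ is $\mathcal F_{s+l}$-measurable, $\mathbb E_sV_s=0$, and $\mathbb EV_s^2\le C$ by Lemma 5.3(iii). So $V_s$ and $V_t$ are orthogonal when $|s-t|\ge l$, and $\mathbb E(\sum_sV_s)^2\le CTl$.

Insert these bounds in (5.6), and use $1\le T/n\le1+2l/T\le3$ and $\sigma^2\le C$. This gives

$$\|\widetilde\sigma^2-\sigma^2\|_{L^2}\le C\big(\sqrt{l/T}+\lambda_l\big).$$

Since $|\widetilde\sigma-\sigma|\le|\widetilde\sigma^2-\sigma^2|/\sigma$, the stated bound follows from (A2) and (5.5). The coverage statement follows from Theorem 3.1 and Slutsky's theorem. $\square$

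### 5.4 Proofs of Theorems 3.3 and 3.4 and Corollary 3.1

*Proof.* We prove the corollary, since the theorems are the case $\widehat{\mathbf w}=\mathbf w$. If $\|\mathbf A\|_{\max}\le1$, then for every vector $\mathbf v$,

$$|\mathbf v^\top\mathbf A\mathbf v-\boldsymbol a^\top\mathbf A\boldsymbol a|\le\Delta(\mathbf v):=\|\mathbf v-\boldsymbol a\|_1\big(\|\mathbf v-\boldsymbol a\|_1+2\|\boldsymbol a\|_1\big).\tag{5.7}$$

By Lemma 5.4 and $M/N\to0$, both $\Delta(\widehat{\mathbf D}\widehat{\mathbf w})$ and $\Delta(\mathbf D\widehat{\mathbf w})$ are $o_P(M^{-1/2})$.

Apply (5.7) with $(\mathbf v,\mathbf A)=(\widehat{\mathbf D}\widehat{\mathbf w},\widehat{\mathbf\Sigma}^0)$ and with $(\mathbf v,\mathbf A)=(\mathbf D\widehat{\mathbf w},\mathbf\Sigma^0)$. This gives

$$\widehat{\mathbf w}^\top(\widehat{\mathbf\Sigma}_{\rm est}-\mathbf\Sigma)\widehat{\mathbf w}=\boldsymbol a^\top(\widehat{\mathbf\Sigma}^0-\mathbf\Sigma^0)\boldsymbol a+o_P(M^{-1/2}).$$

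Theorem 3.1, applied to the last $M$ returns, yields the normal limit.

Inequality (5.7) also applies to every bootstrap replicate of $\widehat{\mathbf\Sigma}^0$, and its right side is unaffected by resampling. Let $\widehat\sigma$ be the known-volatility bootstrap estimator for the same $M$ returns. Then

$$|\widehat\sigma_{\rm est}-\widehat\sigma|\le\sqrt M\,\Delta(\widehat{\mathbf D}\widehat{\mathbf w})=o_P(1).$$

Theorem 3.2 and (A2) give consistency, and Slutsky's theorem gives the coverage. $\square$
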